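\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\um}{\underline\mu}

\title{Optimal Global and Local Rates of the Nonlinear Conjugate Gradient Method for Riemannian Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newton-type methods on manifolds owe much of their speed to an inner conjugate gradient iteration. We prove that this iteration keeps its speed when it is applied directly to the nonlinear objective. Near a nondegenerate minimizer, the Riemannian Fletcher--Reeves method with exact line search and no restarts satisfies the Chebyshev bound of the linear method, with a condition number that tends to that of the Hessian as the starting point approaches the minimizer. The proof rests on a conserved quantity of the recursion. The same statement is false for the Polak--Ribi\`ere--Polyak method. With a secant step and a restart test, the Dai--Yuan method finds an $\varepsilon$-stationary point of a nonconvex function with $O(\varepsilon^{-7/4})$ gradients, which is optimal, and it is locally accelerated as well. No bound depends on the dimension or the curvature of the manifold.
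\end{abstract}

\section{Introduction}
We are concerned with the problem
\begin{equation}\label{prob}
\min_{x\in\M}\ f(x),
\end{equation}
where $\M$ is a complete connected Riemannian manifold and $f$ is smooth and possibly nonconvex. Eigenvalue computations, Kohn--Sham theory and Bose--Einstein condensates lead to instances on spheres and Grassmann manifolds. These instances are so large that the relevant cost is the number of gradients or Hessian-vector products.

The Riemannian trust-region method \cite{ABG} and the adaptive regularized Newton method of Hu, Milzarek, Wen and Yuan \cite{HMWY} converge globally, and superlinearly near a nondegenerate minimizer. Those results concern outer iterations. Most of the work is done by an inner conjugate gradient (CG) method, which on a convex quadratic with condition number $\kappa$ satisfies \cite[Section 5.1]{NW}
\begin{equation}\label{cheb}
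f(x_k)-f_*\le4\rho(\kappa)^{2k}\,(f(x_0)-f_*),\qquad \rho(\kappa):=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\end{equation}
Nonlinear CG methods run the same recursion on $f$ itself, with no model and no inner loop. The standard ones are due to Fletcher and Reeves (FR) \cite{FR}, Polak, Ribi\`ere and Polyak (PRP) \cite{PR,Pol}, and Dai and Yuan (DY) \cite{DY}. Riemannian versions are given in \cite{Smi,EAS,RW,Sato}.

Whether these methods retain \eqref{cheb} has been studied since Daniel \cite{Dan} and Polyak \cite{Pol}. The classical positive results use periodic restarts, for instance $n$-step quadratic convergence in dimension $n$ \cite{Coh,Smi}. Crowder and Wolfe \cite{CW} and Powell \cite{Pow76} showed that without restarts the convergence is in general only linear. On strongly convex functions with Lipschitz gradient, FR and PRP are not accelerated \cite{NY,DFST}. Karimi and Vavasis \cite{KV} recover acceleration by switching to Nesterov's method. To our knowledge, an accelerated rate has not been proved for a classical unrestarted method, even locally and in $\R^n$.

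For nonconvex $f$ with Lipschitz gradient and Hessian, the available guarantee for nonlinear CG is $O(\varepsilon^{-2})$ gradients to reach $\|\nabla f\|\le\varepsilon$ \cite{CR}. Momentum and Newton-CG methods need $O(\varepsilon^{-7/4}\log\frac1\varepsilon)$ operations \cite{CDHS,ROW}. The logarithm was removed in \cite{LL}; see also \cite{MT,HJ}. The order $\varepsilon^{-7/4}$ is optimal in high-dimensional Euclidean spaces \cite{Zhou,Zhang}. On manifolds, Criscitiello and Boumal \cite{CB} reach it up to logarithms, assuming bounds on the curvature tensor and its derivative.

We prove three results. Here $L$ bounds the Hessian, $L_H$ is its Lipschitz constant, and $\mu$ and $\kappa$ are its least eigenvalue and condition number at a local minimizer with value $f_*$.
\begin{itemize}
\item \emph{Sharp local rate (Theorem \ref{thm:local}).} Let $x_0$ be near the minimizer and $\vartheta:=L_H\sqrt{(f(x_0)-f_*)/\mu^3}\le1/20$. Then FR with exact line search and no restarts satisfies
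\[ f(x_k)-f_*\le5\rho(e^{13\vartheta}\kappa)^{2k}\,(f(x_0)-f_*)\qquad\text{for all }k. \]
The condition on $\vartheta$ has the same scaling as Kantorovich's condition for Newton's method.
\item \emph{Optimal global rate (Theorems \ref{thm:global} and \ref{thm:secant}).} DY with a secant step and a restart test uses two gradients per iteration. For small $\varepsilon$ it finds an $\varepsilon$-stationary point in $O((f(x_0)-\inf f)L^{1/2}L_H^{1/4}\varepsilon^{-7/4})$ iterations on every complete manifold. Near a nondegenerate minimizer it halves the error every $O(\sqrt\kappa)$ iterations, with or without restarts.
\item \emph{Failure of PRP (Proposition \ref{prop:prp}).} For one smooth strongly convex function on $\R^4$, there are starting points arbitrarily close to the minimizer from which PRP reduces the error only by a factor larger than $1-8/\kappa$ per step.
\end{itemize}

The key is Theorem \ref{thm:spec}: CG with a matrix that changes at every step reproduces the step sizes and residual norms of ordinary CG for one fixed matrix, whose condition number is controlled by the total variation of the changes. Passing to such a matrix is an idea of Paige \cite{Pai} and Greenbaum \cite{Gre} from rounding error analysis. Their spectral bounds deteriorate with the number of steps, and ours does not. The conserved quantity behind it is modelled on the integrals of the discrete Neumann system \cite{MV}. In the global analysis, restarting before third-order terms matter and returning an averaged point follow \cite{LL,MT}, and the averaging weights are those of residual smoothing \cite{ZW}.

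Section \ref{sec:pre} recalls the Riemannian CG recursion and Section \ref{sec:alg} describes the restarted method. The convergence results are proved in Section \ref{sec:conv}. Section \ref{sec:ex} contains two examples on their sharpness.

\subsection{Notation}
The Riemannian metric and norm are $\ip\cdot\cdot$ and $\|\cdot\|$, and $\preceq$ is the order on self-adjoint operators. For iterates $x_k$ we write $g_k:=\grad f(x_k)$ and $n_k:=\|g_k\|^2$. A method stops if $g_k=0$.

\section{Preliminaries on Riemannian optimization}\label{sec:pre}
We use the exponential map $\Exp$ and parallel transport, for which we refer to \cite{AMS}. Both have closed forms on spheres and Grassmann manifolds \cite{EAS}.

\subsection{The parallel frame}
Our methods generate a broken geodesic $x_{k+1}=\Exp_{x_k}(t_kp_k)$ with $t_k>0$. We identify all tangent spaces along this path by parallel transport along the path. In this frame the $k$th segment has constant velocity $p_k$ and length $\ell_k:=t_k\|p_k\|$. The function $\phi_k(t):=f(\Exp_{x_k}(tp_k))$ satisfies $\phi_k'(0)=\ip{g_k}{p_k}$ and $\phi_k'(t_k)=\ip{g_{k+1}}{p_k}$. Along the path, the derivative of the gradient is the Hessian applied to the velocity. Hence
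\begin{equation}\label{grec}
g_{k+1}=g_k+t_kA_kp_k,
\end{equation}
where the self-adjoint operator $A_k$ is the mean of $\Hess f$ over the $k$th segment. We never transport around a closed loop, and this is why curvature will not appear.

\subsection{Conjugate gradient methods on manifolds}
A CG method searches along $d_0=-g_0$ and $d_k=-g_k+\beta_kd_{k-1}$, where
\[ \beta_k^{\rm FR}=\frac{n_k}{n_{k-1}},\qquad \beta_k^{\rm DY}=\frac{n_k}{\ip{d_{k-1}}{g_k-g_{k-1}}},\qquad \beta_k^{\rm PRP}=\frac{\ip{g_k}{g_k-g_{k-1}}}{n_{k-1}}. \]
We rescale the DY direction and work with
\begin{equation}\label{prec}
p_{-1}=0,\qquad \eta_k:=\ip{g_k}{p_{k-1}},\qquad p_k=p_{k-1}-(1+\eta_k)\frac{g_k}{n_k}.
\end{equation}
By induction $d_k=n_kp_k/(1+\eta_k)$. As observed in \cite{DY},
\begin{equation}\label{pnorm}
\ip{g_k}{p_k}=-1,\qquad \|p_k\|^2=\|p_{k-1}\|^2+\frac{1-\eta_k^2}{n_k}.
\end{equation}
Together with \eqref{grec}, this gives $t_k\ip{p_k}{A_kp_k}=1+\eta_{k+1}$. If the line search is exact, then $\eta_k=0$ and DY coincides with FR.

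\medskip\noindent\textbf{Algorithm 1 (Riemannian Fletcher--Reeves method).} For $k=0,1,\dots$, compute $p_k$ by \eqref{prec}, let $t_k$ be the smallest positive zero of $\phi_k'$, and set $x_{k+1}=\Exp_{x_k}(t_kp_k)$.

\section{A Restarted Conjugate Gradient Method}\label{sec:alg}
\subsection{Choosing the Step Size}
One extra gradient can replace the exact line search. Given a cap $\bar t_k\in(0,\infty]$, set
\begin{equation}\label{secant}
\tau_k:=\min\Big\{\bar t_k,\frac1{L\|p_k\|^2}\Big\},\qquad q_k:=\frac{\phi_k'(\tau_k)+1}{\tau_k},\qquad
t_k:=\begin{cases}1/q_k&\text{if }q_k>1/\bar t_k,\\ \bar t_k&\text{otherwise.}\end{cases}
\end{equation}
We call the step \emph{regular} in the first case and \emph{capped} in the second.

\subsection{The Algorithmic Framework}
The method runs in cycles, each of which begins with a steepest descent direction. The variables $u_k$ and $w_k$ are only used to form the output.

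\medskip\noindent\textbf{Algorithm 2 (restarted Dai--Yuan method).} The input is a point of $\M$, the constants $L$ and $L_H$, and a tolerance $\varepsilon\ge0$.
\begin{itemize}
\item[S0] Call the current point $x_0$. Set $k=0$, $p_{-1}=u_0=0$ and $w_{-1}=S_0=0$.
\item[S1] If $\|g_k\|\le\varepsilon$, return $x_k$. Compute $p_k$ by \eqref{prec} and $w_k=w_{k-1}+(1+\eta_k)/n_k$. If $\varepsilon\|p_k\|\ge2$, return $\Exp_{x_k}(u_k/w_k)$.
\item[S2] Set $\bar t_k=(12L_H\|p_k\|^3)^{-1/2}-S_k$. If $\bar t_k\le0$, go to S0 with the point $x_k$.
\item[S3] Compute $t_k$ by \eqref{secant} and $x_{k+1}=\Exp_{x_k}(t_kp_k)$. If the step is capped, go to S0 with $x_{k+1}$.
\item[S4] Set $S_{k+1}=S_k+t_k$ and $u_{k+1}=u_k-w_kt_kp_k$. Increase $k$ and go to S1.
\end{itemize}
An \emph{iteration} is one pass through S1. It costs at most two gradients and a bounded number of geodesic steps, transports and vector operations. The \emph{unrestarted} variant takes $\bar t_k=\infty$ in S2.

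\section{Convergence Analysis}\label{sec:conv}
\begin{assumption}\label{ass}
The function $f$ is $C^2$, and there are $L,L_H>0$ with the following properties.
\begin{itemize}
\item[\rm(A.1)] $\|P^{-1}\Hess f(\Exp_xs)P-\Hess f(x)\|\le L_H\|s\|$ for all $x\in\M$ and all tangent vectors $s$ at $x$, where $P$ is parallel transport along $t\mapsto\Exp_x(ts)$.
\item[\rm(A.2)] $\|\Hess f\|\le L$ on $\M$, and $f$ is bounded below.
\end{itemize}
\end{assumption}
Both conditions hold if $\M$ is compact and $f$ is $C^3$. With $g=\grad f(x)$ and $H=\Hess f(x)$, integration of (A.1) gives
\begin{equation}\label{taylor}
\begin{aligned}
|f(\Exp_xs)-f(x)-\ip gs-\tfrac12\ip s{Hs}|&\le\tfrac16L_H\|s\|^3,\\
\|P^{-1}\grad f(\Exp_xs)-g-Hs\|&\le\tfrac12L_H\|s\|^2.
\end{aligned}
\end{equation}
In the parallel frame, the Hessian is $L_H$-Lipschitz in the arclength of the path. Therefore $\phi_k''$ is Lipschitz with constant $\Lambda_k:=L_H\|p_k\|^3$, and
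\begin{equation}\label{var}
\|A_k-\Hess f(x_j)\|\le\tfrac12L_H\ell_k\quad(j=k,k+1),\qquad
\delta_k:=\|A_k-A_{k-1}\|\le\tfrac12L_H(\ell_{k-1}+\ell_k).
\end{equation}
We put $A_{-1}:=A_0$, so that $\delta_0=0$.

\begin{lemma}\label{lem:step}
Under Assumption \ref{ass}, let $t_k<\infty$ be given by \eqref{secant}. Then $\tau_k\le t_k$ and $q_kt_k\le1$. A regular step satisfies $|\eta_{k+1}|\le\Lambda_kt_k^2/2$. If $\Lambda_kt_k^2\le1$, then $\phi_k(s)\le\phi_k(0)-s/4$ for all $s\in[0,t_k]$.
\end{lemma}
\begin{proof}
We drop the index $k$. The first two claims follow from \eqref{secant} and $q\le L\|p\|^2$. The affine function $-1+qs$ interpolates $\phi'$ at $0$ and $\tau$. Hence
\[ |\phi'(s)+1-qs|\le\tfrac12\Lambda s|s-\tau|\le\tfrac12\Lambda st\qquad\text{for }s\in[0,t]. \]
Taking $s=t=1/q$ bounds $\eta_{k+1}=\phi'(t)$. Integration gives $\phi(s)-\phi(0)\le-s+s^2/(2t)+\Lambda ts^2/4$, which is at most $-s/4$ if $\Lambda t^2\le1$.
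\end{proof}

\subsection{Analysis of the Recursion}
This subsection is pure linear algebra. We are given self-adjoint operators $A_0,\dots,A_m$ on a Euclidean space, numbers $t_0,\dots,t_m>0$, and vectors satisfying \eqref{grec} and \eqref{prec} with $g_0,\dots,g_m\ne0$.

First let all $\eta_k$ vanish. Let $e_0,\dots,e_m$ be the standard basis of $\R^{m+1}$, and define
\begin{equation}\label{Tdef}
\hat g_k:=\|g_k\|e_k\quad(k\le m),\qquad\hat g_{m+1}:=0,\qquad
T:=\sum_{k=0}^m\frac{(\hat g_{k+1}-\hat g_k)(\hat g_{k+1}-\hat g_k)^\top}{t_k}.
\end{equation}

\begin{theorem}\label{thm:spec}
Let $\eta_1=\dots=\eta_{m+1}=0$ and $0\prec aI\preceq A_0\preceq bI$. Suppose that $e^{-\nu_k}A_{k-1}\preceq A_k\preceq e^{\nu_k}A_{k-1}$ for $1\le k\le m$, and put $V:=\nu_1+\dots+\nu_m$. Then
\[ ae^{-V}I\preceq T\preceq be^{V}I. \]
\end{theorem}
\begin{proof}
\emph{Step 1: a conserved quantity.} Let $z_0,\dots,z_m>0$ be such that $B_k:=(A_k/z_k-I)^{-1}$ exists. We run a scalar copy of the recursion, in which $z_k$ replaces $A_k$:
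\[ \gamma_0=1,\qquad\pi_{-1}=0,\qquad\pi_k=\pi_{k-1}-\gamma_k/n_k,\qquad\gamma_{k+1}=\gamma_k+t_kz_k\pi_k. \]
Define
\[ F(\gamma,\pi,g,p;B):=\gamma^2\|p\|^2+\gamma\pi+\ip v{Bv},\qquad v:=\gamma p-\pi g, \]
and $F_k:=F(\gamma_k,\pi_k,g_k,p_k;B_k)$. For $k=0$ we have $v=0$ and $F_0=0$.

Consider the update of $(\gamma,g)$ in step $k$, and drop the index. It changes $v$ into $v-tz\pi B^{-1}p$. We have $\ip vp=\gamma\|p\|^2+\pi$ and $t\ip p{Ap}=1$. So $\ip v{Bv}$ changes by
\[ -2tz\pi(\gamma\|p\|^2+\pi)+tz\pi^2-t^2z^2\pi^2\|p\|^2. \]
The sum $\gamma^2\|p\|^2+\gamma\pi$ changes by $(2tz\gamma\pi+t^2z^2\pi^2)\|p\|^2+tz\pi^2$. The two changes cancel, and thus
\begin{equation}\label{Fplus}
F(\gamma_{k+1},\pi_k,g_{k+1},p_k;B_k)=F_k.
\end{equation}
The subsequent update of $(\pi,p)$ leaves $v$ unchanged. It raises $\gamma^2\|p\|^2$ by $\gamma_{k+1}^2/n_{k+1}$ and lowers $\gamma\pi$ by the same amount. Consequently, with $v=\gamma_{k+1}p_k-\pi_kg_{k+1}$,
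\begin{equation}\label{Fmon}
F_{k+1}-F_k=\ip v{(B_{k+1}-B_k)v}\qquad(k<m).
\end{equation}

\emph{Step 2: below the spectrum.} Take $0<z_0<a$ and $z_k=e^{-\nu_k}z_{k-1}$. Then $I\prec A_0/z_0\preceq A_1/z_1\preceq\cdots$. The operators $B_k$ are therefore positive definite and nonincreasing, and \eqref{Fmon} gives $F_k\le0$.

Suppose that $\gamma_0,\dots,\gamma_k>0$, so that $\pi_k<0$. If $\gamma_{k+1}<0$, or if $\gamma_{k+1}=0$ and $g_{k+1}\ne0$, then the left side of \eqref{Fplus} is positive, which is impossible. By induction, $\gamma_0,\dots,\gamma_m>0$ and $\gamma_{m+1}\ge0$.

\emph{Step 3: above the spectrum.} Take instead $z_0>b$ and $z_k=e^{\nu_k}z_{k-1}$. Then $I\succ A_0/z_0\succeq A_1/z_1\succeq\cdots\succ0$. The operators $B_k\prec-I$ are therefore nondecreasing, and $F_k\ge0$. Since $g_{k+1}\perp p_k$, the vector $v$ in \eqref{Fplus} has $\|v\|^2=\gamma_{k+1}^2\|p_k\|^2+\pi_k^2n_{k+1}$. Hence
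\[ \gamma_{k+1}\pi_k\ge\pi_k^2n_{k+1}, \]
with strict inequality if $\pi_k\ne0$ and $k<m$.

Suppose that $\gamma_k\pi_k<0$, as is true for $k=0$, and let $k<m$. Then $\gamma_{k+1}$ has the sign of $\pi_k$, and $\pi_k\pi_{k+1}=\pi_k^2-\gamma_{k+1}\pi_k/n_{k+1}<0$. Thus $\gamma_{k+1}\pi_{k+1}<0$. By induction, $\gamma_k\gamma_{k+1}<0$ for $k<m$, and $\gamma_{m+1}/\gamma_m\le0$.

\emph{Step 4: conclusion.} For $y\in\R^{m+1}$ put $\xi_k:=\ip y{\hat g_k}$. Then $\xi_{m+1}=0$ and
\[ \|y\|^2=\sum_{k=0}^m\frac{\xi_k^2}{n_k},\qquad y^\top Ty=\sum_{k=0}^m\frac{(\xi_{k+1}-\xi_k)^2}{t_k}. \]
For $k<m$ we use the identity
\[ (\xi_{k+1}-\xi_k)^2=(\gamma_{k+1}-\gamma_k)\Big(\frac{\xi_{k+1}^2}{\gamma_{k+1}}-\frac{\xi_k^2}{\gamma_k}\Big)+\frac{(\gamma_k\xi_{k+1}-\gamma_{k+1}\xi_k)^2}{\gamma_k\gamma_{k+1}}, \]
and for $k=m$ we use $\xi_m^2=-(\gamma_{m+1}-\gamma_m)\xi_m^2/\gamma_m+\gamma_{m+1}\xi_m^2/\gamma_m$. Divide by $t_kz_k$, insert the scalar recursion and sum by parts. This gives the discrete Picone identity
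\[ \sum_{k=0}^m\frac{(\xi_{k+1}-\xi_k)^2}{t_kz_k}-\|y\|^2=\sum_{k<m}\frac{(\gamma_k\xi_{k+1}-\gamma_{k+1}\xi_k)^2}{t_kz_k\gamma_k\gamma_{k+1}}+\frac{\gamma_{m+1}\xi_m^2}{t_mz_m\gamma_m}. \]
In the setting of Step 2 the right side is nonnegative, so $y^\top Ty\ge z_0e^{-V}\|y\|^2$. In the setting of Step 3 it is nonpositive, so $y^\top Ty\le z_0e^V\|y\|^2$. It remains to let $z_0\uparrow a$ and $z_0\downarrow b$, respectively.
\end{proof}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:spec}, let $E_k:=t_k+\dots+t_m$. For $0\le k\le m$,
\[ E_k\le4\rho(e^{2V}b/a)^{2k}E_0,\qquad n_k\le be^VE_k,\qquad\sum_{j=0}^mt_j\|p_j\|\le2\sqrt{e^VE_0/a}. \]
\end{corollary}
\begin{proof}
Put $\hat p_k:=-\sum_{j\le k}\hat g_j/n_j$. Then $\ip{\hat g_{k+1}-\hat g_k}{\hat p_j}$ equals $1$ for $j=k$ and $0$ otherwise. Hence $\hat g_{k+1}=\hat g_k+t_kT\hat p_k$ and $t_k\ip{\hat p_k}{T\hat p_k}=1$. In other words, $\hat g_k$ and $\hat p_k$ are the gradients and directions of the linear CG method for $T$.

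The vector $s:=\sum_{j\ge k}t_j\hat p_j$ satisfies $Ts=-\hat g_k$, and so $E_k=\ip s{Ts}=\ip{\hat g_k}{T^{-1}\hat g_k}$. The first two claims now follow from \eqref{cheb} and Theorem \ref{thm:spec}.

For $i,j\ge k$ we have $\ip{\hat p_i}{\hat p_j}\ge\|\hat p_k\|^2=\|p_k\|^2$. Therefore $E_k\ge ae^{-V}\|s\|^2\ge ae^{-V}E_k^2\|p_k\|^2$, that is, $\|p_k\|\le\sqrt{e^V/(aE_k)}$. The last claim follows from $t_k/\sqrt{E_k}\le2(\sqrt{E_k}-\sqrt{E_{k+1}})$, where $E_{m+1}:=0$.
\end{proof}

The next two lemmas allow inexact steps, at the price of constant factors. The first also allows indefinite operators.

\begin{lemma}\label{lem:upper}
Suppose that $A_k\preceq bI$ for all $k$, with $b>0$, and that $\sum_{k=0}^m(|\eta_{k+1}|+\delta_kt_k\|p_k\|^2)\le\frac1{12}$. Then $n_k\le2bt_k$ for $0\le k\le m$.
\end{lemma}
\begin{proof}
Put $h_k:=n_k/t_k$, $h:=\max_kh_k$, $\zeta_k:=\delta_kt_k\|p_k\|^2$, $\omega_k:=\ip{g_k}{g_{k+1}}/t_k$ and $\omega_{-1}:=0$. From \eqref{grec}--\eqref{pnorm} we compute
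\begin{align*}
n_k\ip{p_{k-1}}{A_kp_k}&=(1+\eta_k)\omega_k+(\eta_{k+1}-\eta_k)h_k,\\
n_k\ip{p_k}{A_{k-1}p_{k-1}}&=(1+\eta_k)\omega_{k-1}.
\end{align*}
Since $\|p_{k-1}\|\le\|p_k\|$, the left sides differ by at most $\zeta_kh_k$. Thus
\[ \tfrac{11}{12}|\omega_k-\omega_{k-1}|\le h(\zeta_k+|\eta_k|+|\eta_{k+1}|), \]
and summation gives $|\omega_k|\le2h/11$.

Next, $\ip{g_k}{A_kp_k}=\omega_k-h_k$ and $\ip{g_k}{A_{k-1}p_{k-1}}\ge-\omega_{k-1}$. Inserting \eqref{prec} into the first relation yields
\[ h_k\le(1+\eta_k)b+\omega_k+\omega_{k-1}+\delta_k\|g_k\|\|p_{k-1}\|. \]
The last term is at most $\zeta_kh_k$, because $\|g_k\|\|p_k\|\ge1$. Hence $h\le\frac{13}{12}b+(\frac4{11}+\frac1{12})h$, which gives $h\le2b$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $A_k\succeq aI\succ0$ for all $k$, and that $\sum_{k=0}^m(|\eta_{k+1}|+\delta_k/a)\le\frac1{12}$. Then
\[ \ip{g_j}{A_k^{-1}g_j}\,\|p_j\|^2\le2/a\qquad\text{for }0\le k\le m\text{ and }j\in\{k,k+1\}\text{ with }g_j\ne0. \]
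\end{lemma}
\begin{proof}
Put $X:=a\ip g{A^{-1}g}\|p\|^2$ and $Y:=a\ip g{A^{-1}p}$, so that $|Y|\le\sqrt X$. Write $X_k,Y_k$ for the values at $(g_k,p_k,A_k)$ and $X_k',Y_k'$ for those at $(g_{k+1},p_{k+1},A_k)$. Let $c_k:=1-\eta_{k+1}$. We claim that
\[ J_k:=X_k+c_kY_k=X_k'+c_kY_k'. \]
Indeed, the update of $g$ lowers $\ip g{A^{-1}g}$ by $c_kt_k$ and raises $\ip g{A^{-1}p}$ by $t_k\|p\|^2$. The update of $p$ raises $\|p\|^2$ by $c_k(1+\eta_{k+1})/n_{k+1}$ and lowers $\ip g{A^{-1}p}$ by $(1+\eta_{k+1})\ip g{A^{-1}g}/n_{k+1}$. Neither update changes $X+c_kY$.

Let $\bar X$ be the maximum of $1$ and all $X_k,X_k'$. With $\epsilon=\delta_{k+1}/a$ we have $-\epsilon A_k^{-1}\preceq A_{k+1}^{-1}-A_k^{-1}\preceq\epsilon A_k^{-1}$. So $|X_{k+1}-X_k'|$ and $|Y_{k+1}-Y_k'|$ are at most $\epsilon\bar X$. Also $X_0+Y_0=0$. Summing the increments of $J_k$ gives
\[ |J_k|\le\Big(\frac{25}{12}\sum_j\frac{\delta_j}a+2\sum_j|\eta_{j+1}|\Big)\bar X\le\frac{25}{144}\bar X. \]
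Consequently $\bar X\le\frac{25}{144}\bar X+\frac{13}{12}\sqrt{\bar X}$, and $\bar X\le2$.
\end{proof}

\subsection{Global Convergence}
\begin{theorem}\label{thm:global}
Let Assumption \ref{ass} hold, let $\varepsilon>0$, and let $\Delta$ be the initial value of $f-\inf f$. Algorithm 2 returns a point $x$ with $\|\grad f(x)\|\le\varepsilon$ after at most
\[ \frac{36\,\Delta L^{1/2}L_H^{1/4}}{\varepsilon^{7/4}}+\frac{40\,\Delta L_H^{1/2}}{\varepsilon^{3/2}}+\frac{6\,(L\Delta)^{1/2}}{\varepsilon}+1 \]
iterations.
\end{theorem}
\begin{proof}
\emph{One cycle.} Step S2 ensures that every step satisfies
\begin{equation}\label{cap}
L_H\|p_k\|^3(S_k+t_k)^2\le1/12.
\end{equation}
By Lemma \ref{lem:step}, each step lowers $f$ by at least $t_k/4$, and regular steps have $|\eta_{k+1}|\le1/24$. In particular, $\|p_k\|$ increases during a cycle. If steps $0,\dots,m$ are regular, then Lemma \ref{lem:step} and \eqref{var} give, with $t_{-1}:=0$,
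\[ \sum_{k=0}^m\big(|\eta_{k+1}|+\delta_kt_k\|p_k\|^2\big)\le L_H\|p_m\|^3\sum_{k=0}^m\big(t_k^2+\tfrac12t_{k-1}t_k\big)\le\frac1{12}. \]
So Lemma \ref{lem:upper} yields $n_k\le2Lt_k$. By \eqref{pnorm} and the Cauchy--Schwarz inequality,
\begin{equation}\label{count}
\|p_m\|^2\ge\frac{575}{576}\sum_{k=0}^m\frac1{2Lt_k}\ge\frac{(m+1)^2}{2.01\,LS_{m+1}}.
\end{equation}

\emph{Counting.} Consider any finite part of the run, with $C$ completed cycles. Let the $i$th cycle have $N_i$ regular steps, and let $S^{(i)}$ be the sum of all its step sizes. Then $\sum_iS^{(i)}\le4\Delta$.

Whenever S2 is reached, $\|p_k\|<2/\varepsilon$. A cycle that ends at index $k$ has $L_H\|p_k\|^3(S^{(i)})^2\ge1/12$, hence $S^{(i)}\ge\varepsilon^{3/2}/\sqrt{96L_H}$. It follows that $C\le40\Delta L_H^{1/2}\varepsilon^{-3/2}$. By \eqref{count}, $N_i\le(2/\varepsilon)(2.01LS^{(i)})^{1/2}$, and therefore
\[ \sum_iN_i\le\frac2\varepsilon\sqrt{8.04\,L\Delta\,(C+1)}\le\frac{36\,\Delta L^{1/2}L_H^{1/4}}{\varepsilon^{7/4}}+\frac{6\,(L\Delta)^{1/2}}\varepsilon. \]
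The number of iterations is at most $\sum_iN_i+C+1$.

\emph{The output.} Only the second exit in S1 needs proof. There $n_k>\varepsilon^2$ and $\|p_k\|\ge2/\varepsilon$, so \eqref{pnorm} gives $k\ge1$ and $\|p_{k-1}\|\ge\sqrt3/\varepsilon$. By \eqref{cap}, the length $\ell\le S_k\|p_{k-1}\|$ of the path in this cycle satisfies
\[ L_H\ell^2\le\frac1{12\|p_{k-1}\|}\le\frac\varepsilon{20}. \]
In the parallel frame put $y_j:=\sum_{i<j}t_ip_i$ and $H:=\Hess f(x_k)$. Integration along the path gives $\|g_j-g_k-H(y_j-y_k)\|\le L_H\ell^2/2$ for $j\le k$. The weights $\lambda_j:=(1+\eta_j)/(n_jw_k)$, $0\le j\le k$, are positive and sum to one. Moreover,
\[ \sum_j\lambda_jg_j=-\frac{p_k}{w_k},\qquad\sum_j\lambda_j(y_j-y_k)=\frac{u_k}{w_k}=:u. \]
Hence $\|u\|\le\ell$ and $\|g_k+Hu\|\le\|p_k\|/w_k+L_H\ell^2/2$. By \eqref{pnorm}, $\|p_k\|^2\le\frac{25}{24}w_k$. Now \eqref{taylor} gives
\[ \|\grad f(\Exp_{x_k}u)\|\le\frac{25}{24\|p_k\|}+L_H\ell^2\le\Big(\frac{25}{48}+\frac1{20}\Big)\varepsilon<\varepsilon.\qedhere \]
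\end{proof}

The first term dominates when $\varepsilon$ is small. It matches the Euclidean lower bounds of \cite{Zhou,Zhang}, which are not used in any proof here.

\subsection{Local Convergence}
\begin{assumption}\label{assB}
There are $x_*\in\M$ and $0<\mu\le L_*$ with the following properties.
\begin{itemize}
\item[\rm(B.1)] $\grad f(x_*)=0$ and $\mu I\preceq\Hess f(x_*)\preceq L_*I$.
\item[\rm(B.2)] $\dist(x_0,x_*)\le\mu/L_H$ and $\vartheta:=L_H\sqrt{\Delta_0/\mu^3}\le1/20$, where $\Delta_k:=f(x_k)-f(x_*)$.
\end{itemize}
\end{assumption}
Put $\kappa:=L_*/\mu$, $\um:=(1-2\vartheta)\mu$ and
\[ \mathcal L:=\{x\in\M:\dist(x,x_*)\le\mu/L_H,\ f(x)\le f(x_0)\}. \]
Applying \eqref{taylor} along a minimizing geodesic gives $f(x)-f(x_*)\ge\frac\mu3\dist(x,x_*)^2$ whenever $\dist(x,x_*)\le\mu/L_H$. Hence, for $x\in\mathcal L$,
\begin{equation}\label{basin}
\dist(x,x_*)\le2\vartheta\mu/L_H,\qquad\um I\preceq\Hess f(x)\preceq(1+2\vartheta)L_*I.
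\end{equation}
A continuous path that starts in $\mathcal L$, and on which $f\le f(x_0)$, therefore stays in $\mathcal L$. Also, $f$ is strictly convex along the minimizing geodesics from $x_*$ to points of $\mathcal L$, so $x_*$ is the only stationary point in $\mathcal L$. For a path in $\mathcal L$, \eqref{var} gives
\begin{equation}\label{sigma}
\sum_{k=0}^m\frac{\delta_k}{\um}\le\sigma_m:=\frac{L_H}{\um}\sum_{k=0}^m\ell_k.
\end{equation}

\begin{theorem}\label{thm:local}
Under {\rm(A.1)} and Assumption \ref{assB}, Algorithm 1 is well defined, its iterates converge to $x_*$, and
\[ f(x_k)-f(x_*)\le5\left(\frac{\sqrt{e^{13\vartheta}\kappa}-1}{\sqrt{e^{13\vartheta}\kappa}+1}\right)^{2k}\big(f(x_0)-f(x_*)\big)\qquad\text{for all }k\ge0. \]
\end{theorem}
\begin{proof}
As long as $\phi_k'<0$, the geodesic stays in $\mathcal L$, where $\phi_k''\ge\um\|p_k\|^2$. So $t_k$ exists, $t_k\|p_k\|^2\le1/\um$, and $\Delta_k-\Delta_{k+1}\ge\um\ell_k^2/2$. Consequently
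\[ \Lambda_kt_k^2\le L_H\ell_k/\um\le\sqrt2\,\vartheta(1-2\vartheta)^{-3/2}\le2\vartheta. \]
The trapezoidal rule for $\phi_k'$ on $[0,t_k]$ has error at most $\Lambda_kt_k^3/12$. Thus
\begin{equation}\label{trap}
(1-\vartheta/3)\,t_k\le2(\Delta_k-\Delta_{k+1})\le(1+\vartheta/3)\,t_k.
\end{equation}

Since $A_k\succeq\um I$ for all $k$, Theorem \ref{thm:spec} applies to steps $0,\dots,m$ with
\[ a=\um,\qquad b=(1+2\vartheta)L_*,\qquad\nu_k=\delta_k/\um,\qquad V\le\sigma_m. \]
The length bound in Corollary \ref{cor} and \eqref{trap} give
\[ \sigma_m\le\frac{2\sqrt2\,\vartheta\,e^{\sigma_m/2}}{(1-2\vartheta)^{3/2}(1-\vartheta/3)^{1/2}}\le3.35\,\vartheta\,e^{\sigma_m/2}. \]
Suppose that $\sigma_{m-1}\le4\vartheta$, where $\sigma_{-1}:=0$. Then $\sigma_m\le6\vartheta\le0.3$, and the last display improves this to $\sigma_m\le4\vartheta$. By induction, $V\le4\vartheta$ for every $m$. Hence $e^{2V}b/a\le e^{13\vartheta}\kappa$.

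The path has finite length, so the iterates converge. By Corollary \ref{cor}, $g_k\to0$ or the method stops with $g_k=0$. The limit is therefore $x_*$. Let $m\to\infty$, or let $m$ be the last step, in the first bound of Corollary \ref{cor}. Together with \eqref{trap}, this proves the claim with the constant $4(1+\vartheta/3)/(1-\vartheta/3)\le5$.
\end{proof}

The order $\sqrt\kappa$ does not require an exact line search, and restarts do not destroy it.

\begin{theorem}\label{thm:secant}
Let Assumptions \ref{ass} and \ref{assB} hold with $\vartheta\le1/2000$, let $\varepsilon=0$, and put $K:=\lceil6\sqrt\kappa\rceil$. Algorithm 2 halves $f-f(x_*)$ within any $2K$ consecutive iterations. Its unrestarted variant is well defined and does so within any $K$ consecutive iterations.
\end{theorem}
\begin{proof}
\emph{One step.} Let $x_k\in\mathcal L$ and $\bar t_k\le\Lambda_k^{-1/2}$. By Lemma \ref{lem:step}, the segment stays in $\mathcal L$ and $t_k\le4(\Delta_k-\Delta_{k+1})$. Since $q_k$ is the mean of $\phi_k''$ on $[0,\tau_k]$, we have $\um\|p_k\|^2t_k\le q_kt_k\le1$. Thus $\ell_k^2\le4\Delta_k/\um$ and
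\begin{equation}\label{onestep}
\Lambda_kt_k^2\le L_H\ell_k/\um\le3\vartheta.
\end{equation}
In particular, the cap $\bar t_k=\Lambda_k^{-1/2}$ is never active, and it produces the same step as $\bar t_k=\infty$. So these estimates hold for both variants.

Let $j\in\{k,k+1\}$, and let $s$ be a shortest tangent vector at $x_j$ with $\Exp_{x_j}s=x_*$. By \eqref{taylor}, \eqref{var}, \eqref{basin} and \eqref{onestep},
\[ f(x_*)\ge f(x_j)+\ip{g_j}s+\tfrac13\ip s{A_ks}. \]
Minimizing the right side over all vectors $s$ gives
\begin{equation}\label{gap}
\Delta_j\le\tfrac34\ip{g_j}{A_k^{-1}g_j}.
\end{equation}

\emph{One cycle.} We index from the start of a cycle, noting that (B.2) remains true there with the same or a smaller $\vartheta$. Let steps $0,\dots,m$ be regular, and suppose that $\sigma_m\le15\vartheta$. We have $|\eta_{k+1}|\le L_H\ell_k/(2\um)$ and $t_k\|p_k\|^2\le1/\um$. By \eqref{sigma}, the sums in Lemmas \ref{lem:upper} and \ref{lem:lower}, with $a=\um$, are at most $\frac32\sigma_m\le\frac1{12}$. These lemmas and \eqref{gap} give
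\begin{equation}\label{both}
n_k\le2(1+2\vartheta)L_*t_k\quad(k\le m),\qquad\Delta_k\|p_k\|^2\le2/\mu\quad(k\le m+1).
\end{equation}
Therefore
\[ \sum_{k=0}^m\ell_k\le\sum_{k=0}^m4(\Delta_k-\Delta_{k+1})\sqrt{\frac2{\mu\Delta_k}}\le8\sqrt{\frac{2\Delta_0}\mu}, \]
and so $\sigma_m\le12\vartheta$. By \eqref{onestep}, one more step keeps $\sigma_{m+1}\le15\vartheta$. Induction shows that \eqref{both} holds throughout the cycle. If there is no regular step, its second part holds for $k=0$ directly by \eqref{gap}.

For $i<k\le m+1$, \eqref{pnorm}, \eqref{both} and the Cauchy--Schwarz inequality give
\[ \|p_k\|^2\ge\frac{143}{144}\sum_{j=i}^{k-1}\frac1{n_j}\ge\frac{(k-i)^2}{9L_*\Delta_i},\qquad\text{hence}\qquad\Delta_k\le\frac{18\kappa}{(k-i)^2}\,\Delta_i. \]
So any $K$ consecutive regular steps halve the error. This settles the unrestarted variant.

\emph{Restarts.} Let a cycle end at index $N$. Its step sizes sum to some $S\le4\Delta_0$ with $L_H\|p_N\|^3S^2\ge1/12$. By \eqref{both},
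\[ \Delta_N\le\frac2\mu\,(192L_H\Delta_0^2)^{2/3}\le68\,\vartheta^{2/3}\Delta_0\le\frac{\Delta_0}2. \]
Thus every completed cycle halves the error. Within any $K$ iterations, either the error is halved or the current cycle ends. In the latter case, the next cycle halves the error within $K$ further iterations.
\end{proof}

Every cycle of Algorithm 2 is finite, by \eqref{cap} and \eqref{count}. So if $\varepsilon=0$ and the iterates converge to a nondegenerate minimizer from an arbitrary initial point, then Theorem \ref{thm:secant} applies from some cycle on.

\section{Examples}\label{sec:ex}
\subsection{Sharpness of the Spectral Bound}
In $\R^2$, take $g_0=(1,c)$ with $c>1$, $A_0=\operatorname{diag}(c,1/c)$, and $A_k=I$ for $k\ge1$. Then $V=\log c$, and Corollary \ref{cor} gives the rate $\rho(c^4)=(c^2-1)/(c^2+1)$.

The angle $\theta$ between $p_1$ and $-g_1$ satisfies $\tan\theta=\|g_1\|/\|g_0\|=(c^2-1)/(2c)$. As in Powell's example \cite{Pow77}, all later steps preserve this angle, and $\|g_{k+1}\|=\|g_k\|\sin\theta$ for $k\ge1$. Since $\sin\theta=\rho(c^4)$, the factor $e^{2V}$ cannot be improved.

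\subsection{The Polak--Ribi\`ere--Polyak Method}
With exact line searches, FR and PRP coincide on quadratics. Nevertheless, Theorem \ref{thm:local} fails for PRP. Linearly convergent CG orbits with a wrong initial direction go back to \cite{CW,Pow76}. We show that an arbitrarily small nonlinearity can steer a correctly started PRP run onto a slow one.

\begin{proposition}\label{prop:prp}
For every $\kappa>1$ there is a strongly convex $f\in C^\infty(\R^4)$ satisfying Assumption \ref{ass}, with minimizer $0$, $f(0)=0$, and $\nabla^2f(0)$ of condition number $\kappa$, that has the following property. There are starting points arbitrarily close to $0$ from which PRP with exact line search gives
\[ f(x_{k+1})=\beta f(x_k)>0\quad\text{for all }k\ge2,\qquad\beta:=1-\frac{8\kappa}{(\kappa+1)^2+4\kappa}>1-\frac8\kappa. \]
\end{proposition}
\begin{proof}
\emph{A slow orbit.} Identify $\R^4$ with $\mathbb C^2$. Let $A=\operatorname{diag}(\lambda_1,\lambda_2)=\operatorname{diag}(1,\kappa)$ and $\alpha=2(1+\beta)/(\kappa+1)$. For $i=1,2$, the equation
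\[ \zeta^2-(1+\beta-\alpha\lambda_i)\zeta+\beta=0 \]
has a nonreal root $\zeta_i$, and $|\zeta_i|^2=\beta$. For $k\in\mathbb Z$ put
\[ G_k:=(\zeta_1^k,\zeta_2^k),\qquad X_k:=A^{-1}G_k,\qquad D_k:=(X_{k+1}-X_k)/\alpha. \]
Then $D_k=-G_k+\beta D_{k-1}$. Using $2\operatorname{Re}\zeta_i=1+\beta-\alpha\lambda_i$, one checks that
\[ \sum_i\operatorname{Re}\zeta_i=0,\qquad\sum_i\frac{\beta-\operatorname{Re}\zeta_i}{\lambda_i}=0. \]
These identities say that $G_{k+1}\perp G_k$ and $G_{k+1}\perp D_k$. So $(X_k,D_k)$ is an orbit of PRP for $\frac12\ip x{Ax}$, along which the value is multiplied by $\beta$ in each step. All $X_k$ lie on the cone $\mathcal C:=\{y\in\mathbb C^2:|y_1|=\kappa|y_2|\}$.

\emph{Two initial steps.} Write $D:=D_0$. For small $\sigma\ge0$ define
\begin{gather*}
x_1:=\sigma X_1-D,\qquad g_1:=Ax_1,\qquad p_1:=\frac D{\ip D{AD}},\qquad p_0:=p_1+\frac{g_1}{\|g_1\|^2},\\
g_0:=-\frac{p_0}{\|p_0\|^2},\qquad x_0:=x_1-\frac{p_0}{\ip{p_0}{Ap_0}},\qquad e(\sigma):=g_0-Ax_0.
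\end{gather*}
Here $p_0\ne0$, because $D$ is not an eigenvector of $A$. Note that $\ip{g_1}{p_1}=-1$ and $\ip{g_1}{p_0}=0$.

For $\sigma=0$, all these vectors lie in the $A$-invariant real plane spanned by $D$ and $AD$. The vectors $p_0,p_1$ form a basis of this plane with $\ip{p_0}{Ap_1}=0$. Both $g_0$ and $Ax_0$ have inner product $-1$ with $p_0$ and with $p_1$. Hence $e(0)=0$, and $e(\sigma)\to0$ as $\sigma\to0$.

Still for $\sigma=0$, the point $x_0$ is not a multiple of $x_1$. The moduli of the two components of $g_1=-AD$ have ratio $|\zeta_1-1|/|\zeta_2-1|=\kappa^{-1/2}$. Since $g_0\perp g_1$ in the plane, the ratio for $g_0=Ax_0$ is $\kappa^{1/2}\ne1$. Thus $x_0(0)\notin\mathcal C$.

\emph{The function.} Choose a smooth cutoff $\chi$ that equals $1$ near $x_0(0)$. Take its support so small that the positive multiples of the support avoid $\mathcal C$ and a neighborhood of $x_1(0)$, and its multiples by $r_j:=2^{-j}$ are pairwise disjoint. Choose small $\sigma_j>0$ with $\|e(\sigma_j)\|\le\epsilon r_j^j$, and set
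\[ f(x):=\tfrac12\ip x{Ax}+\sum_{j\ge1}r_j^2\,\chi(x/r_j)\,\ip{e(\sigma_j)}{x/r_j-x_0(\sigma_j)}. \]
The series is $C^\infty$, flat at $0$, and of $C^3$ norm $O(\epsilon)$. For small $\epsilon$, the function $f$ therefore has the stated regularity and is strongly convex. In particular, a line search ends at the unique point of the line where the gradient is orthogonal to it.

Start PRP at $r_jx_0(\sigma_j)$. We omit the common factor $r_j$ and write $\sigma=\sigma_j$. The initial gradient is $g_0$. The first line search ends at $x_1$, where the gradient is $g_1\perp g_0$. The next direction is $\|g_1\|^2p_1$, a positive multiple of $D$, and the second line search ends at $x_2=\sigma X_1$. Since $g_2-g_1=AD$ and $\|g_1\|^2=\ip{d_1}{g_2-g_1}$, the third direction is
\[ -g_2+\frac{\ip{g_2}{AD}}{\ip D{AD}}\,D=\sigma(-G_1+\beta D_0)=\sigma D_1. \]
From here on the run follows the orbit $\sigma X_k$, which lies in $\mathcal C$. Near each of these points $f$ equals the quadratic, so $f$ is multiplied by $\beta$ in each step.
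\end{proof}

\section{Conclusions}
The Fletcher--Reeves method is locally accelerated without restarts, and its rate approaches that of linear CG as the starting point approaches the minimizer. The Polak--Ribi\`ere--Polyak method does not share this property. With a secant step and a restart test, the Dai--Yuan method attains the optimal gradient complexity for nonconvex problems on every complete Riemannian manifold and keeps the local order $\sqrt\kappa$.

Our proofs use exact geodesics and parallel transport, and Algorithm 2 requires the constants $L$ and $L_H$. The global theorem concerns first-order stationarity. General retractions, adaptive estimates of the constants, and second-order guarantees are not treated here.

\end{document}
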